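\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\sT}{\mathsf{T}}
\DeclareMathOperator{\Pic}{Pic}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}[Lemma]{Proposition}

\begin{document}
\title{Real maps from curves to complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the count of maps from a fixed curve of genus $g$ to a complete intersection, with fixed points of the curve required to map to given hyperplanes. For complete intersections of large dimension, we prove that all the solutions can be real, in every genus $g$ and every degree $e\geq 4g-1$. The bound on the dimension is independent of $g$ and $e$. It is quadratic in the degrees of the equations, and linear when $g=0$. The proof is by degeneration of the domain to a rational chain with elliptic tails.
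\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

\subsection{Overview}
Fulton \cite{Ful} asked how many of the solutions of an enumerative problem can be real. The problem is {\em fully real} if there are general real conditions for which every solution is real. Examples are the 3264 conics tangent to five conics \cite{RTV} and the Schubert calculus of Grassmannians \cite{MTV,Vak}.

For curves of arbitrary degree, the basic result is due to Sottile \cite{Sot}: the count of maps from $\PP^1$ to a Grassmannian, with codimension 1 Schubert conditions at fixed points of $\PP^1$, is fully real. The domain there is rational and the target is homogeneous. Counts with fixed domain have been calculated without either restriction \cite{BDW,BP,LP,MS}. To our knowledge, Fulton's question has remained open for the counts in higher genus and for those on complete intersections of higher degree.

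We answer the question for hyperplane conditions on complete intersections of large dimension, in all genera.

\subsection{Maps with fixed domain}
Fix integers $d_1,\ldots,d_s\geq 2$ with $s\geq 1$, and let
$$D=d_1+\ldots+d_s\, .$$
Let $V=\C^{n+1}$, and let $X\subset \PP^n=\PP(V)$ be defined by forms $F_\alpha$ of degrees $d_\alpha$. For a nonsingular projective curve $C$ of genus $g$, the space of maps $C\to X$ of degree $e\geq 1$ has expected dimension
$$N=(n+1-D)e+(n-s)(1-g)\, .$$
A {\em datum} consists of the curve $C$, the forms $F_\alpha$, points $z_1,\ldots,z_N\in C$, and nonzero linear forms $\ell_1,\ldots,\ell_N$ on $V$. The data are parameterized by a nonsingular irreducible stack. A {\em solution} is a morphism $f:C\to X$ of degree $e$ satisfying
\begin{equation}\label{cond}
\ell_i(f(z_i))=0\, ,\qquad 1\leq i\leq N\, .
\end{equation}
The expected number of solutions is
\begin{equation}\label{total}
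\sT=(n+1-D)^g\,\prod_{\alpha=1}^s d_\alpha^{\,d_\alpha e+1-g}\, .
\end{equation}
A datum is {\em real} if the curve, each of the points, and each of the forms are defined over $\R$.

\subsection{Reality}
The main result of the paper is the following.

\begin{Theorem}\label{main}
Let $n\geq 12\sum_\alpha d_\alpha^2$ and $e\geq 4g-1$.
\begin{enumerate}
\item[(i)] A general datum has exactly $\sT$ solutions, all of multiplicity 1.
\item[(ii)] Every nonempty Zariski open set of data contains a real datum with exactly $\sT$ solutions, all of which are real.
\end{enumerate}
In (ii), the number of connected components of $C(\R)$ may be prescribed to be any integer from $1$ to $g+1$.
\end{Theorem}

In particular, $X$ may be taken nonsingular and the points $z_i$ distinct. For rational curves, a linear bound on $n$ suffices.

\begin{Theorem}\label{zero}
For $g=0$, the conclusions of Theorem \ref{main} hold for all $n\geq 6D-1$ and all $e\geq 1$.
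\end{Theorem}

For example, all $5^{5e+1}$ solutions can be real for a quintic hypersurface in $\PP^{29}$.

We do not claim that the bounds are sharp. Our method does not reach the full Fano range $n\geq D$, and we do not treat the point conditions which define Tevelev degrees.

\subsection{Earlier work}
The calculation of fixed domain counts on a projective bundle over the Jacobian goes back to Bertram, Daskalopoulos, and Wentworth \cite{BDW}. The method was applied to hypersurfaces by Lian and Pandharipande \cite{LP}, and virtual counts of the form \eqref{total} are found in the work of Marian and Sinha \cite{MS}. No novelty is claimed for the formula. We include the short derivation.

Proving reality by degenerating to a problem whose solutions are real and simple is the strategy of \cite{Sot,Vak}. Our chain of rational curves plays the role of Sottile's widely separated points of $\PP^1$. Chains with elliptic tails are familiar from the limit linear series of Eisenbud and Harris \cite{EH}.

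There are two new steps. The first is a choice of forms $F_\alpha$, in a number of variables independent of $g$ and $e$, for which the equations along the chain become products of independent linear forms. The second is the treatment of the factor $n+1-D$ in \eqref{total}. The term $-D$ comes from a negative vector bundle on the Jacobian, and must be realized by actual real solutions. On each elliptic tail we find
$$n+1-D=(n+1-3D)+2D\, ,$$
where the two summands count solutions of two different kinds.

\subsection{Plan of the paper}
A criterion for full reality in terms of a nodal domain is given in Section \ref{quasi}. Rational chains are studied in Section \ref{chains}, where Theorem \ref{zero} is proven. Section \ref{ell} concerns a determinant of products of sections on an elliptic curve. The degenerate datum in genus $g$ is constructed in Section \ref{special} and solved in Section \ref{proof}.

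\section{Quasimaps}\label{quasi}

\subsection{Definitions}
We consider domains $C$ of two kinds:
\begin{enumerate}
\item[$\bullet$] a nonsingular curve of genus $g$, with a degree $e\geq 2g-1$,
\item[$\bullet$] a tree of rational curves with $g$ nonsingular elliptic tails, with a multidegree of total $e$ which is nonnegative on the rational components and equal to 3 on each tail.
\end{enumerate}
Let $\Pic$ be the variety of line bundles $L$ of the given (multi)degree. In both cases, $\Pic$ is nonsingular and projective of dimension $g$, and $H^1(C,L^d)=0$ for all $d\geq 1$. Let $\cL$ be the Poincar\'e bundle trivialized along a nonsingular point of $C$, and let $\pi:C\times\Pic\to\Pic$ be the projection. The bundle of 1-dimensional subspaces
$$\bQ=\PP(V\otimes\pi_*\cL)\to\Pic$$
parameterizes {\em quasimaps}: pairs $(L,f)$ with $0\neq f\in V\otimes H^0(C,L)$, up to scale.

A datum on $C$ is defined as before, with the $z_i$ nonsingular points of $C$. The $z_i$ are allowed to coincide. The expressions $F_\alpha(f)$ and $\ell_i(f(z_i))$ define a section $\Phi$ of
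$$\mathsf{E}=\bigoplus_{\alpha=1}^s \pi_*(\cL^{d_\alpha})\otimes\cO(d_\alpha)\ \oplus\ \bigoplus_{i=1}^N\cL|_{z_i}\otimes\cO(1)\, .$$
The first sum has rank
$$M=De+s(1-g)\, ,$$
and $M+N=\dim\bQ$. A zero of $\Phi$ is {\em simple} if the derivative of $\Phi$ is invertible there. For nonsingular $C$, the solutions of the datum are the zeros of $\Phi$ without base points.

\subsection{The Euler number}
\begin{Lemma}\label{euler}
For nonsingular $C$, we have $\int_{\bQ}c_{\mathrm{top}}(\mathsf{E})=\sT$.
\end{Lemma}

\begin{proof}
Let $\theta$ be the theta class on $\Pic$, and let $h=c_1(\cO(1))$. The bundles $\cL|_{z_i}$ are numerically trivial. By Grothendieck-Riemann-Roch, as in \cite[Chapter VIII]{ACGH},
$$c(\pi_*\cL^d)=\exp(-d^2\theta)\, .$$
Hence
$$c_{\mathrm{top}}(\mathsf{E})=\prod_\alpha d_\alpha^{\,d_\alpha e+1-g}\cdot\sum_{j=0}^g\frac{(-D\theta)^j}{j!}\,h^{M+N-j}\, .$$
The push-forward of $h^{M+N-j}$ to $\Pic$ is $((n+1)\theta)^{g-j}/(g-j)!$. Since $\theta^g$ has degree $g!$, the result follows from the binomial theorem.
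\end{proof}

\subsection{Degeneration}
\begin{Proposition}\label{crit}
Suppose a real datum on a nodal domain $C_0$, with all components and nodes real, has the following two properties.
\begin{enumerate}
\item[(A)] The section $\Phi$ has $\sT$ distinct simple real zeros without base points.
\item[(B)] After omitting some $g$ of the conditions \eqref{cond}, the zero locus of the remaining components of $\Phi$ has dimension at most $g$.
\end{enumerate}
Then conclusions (i) and (ii) of Theorem \ref{main} hold, with $C$ in (ii) a real smoothing of $C_0$.
\end{Proposition}

\begin{proof}
Mark the support of the $z_i$ together with enough further real points to make $C_0$ stable. The Kuranishi family of the marked curve has a real structure, and contains nonsingular real curves arbitrarily close to $C_0$. Since $C_0$ is of compact type, $\Pic$ extends to a smooth proper family over the base. By the vanishing of $H^1$, so does $\bQ$, and $\mathsf{E}$ and $\Phi$ extend as well.

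Property (A) persists under small real deformations by the implicit function theorem. Property (B) persists by the semicontinuity of fiber dimension. We may therefore assume the domain $C$ is nonsingular.

Given finitely many quasimaps, a general real pair $(z,\ell)$ satisfies $\ell(f(z))\neq 0$ for all of them. We perturb the $g$ omitted conditions one at a time, so that each lowers the dimension of the zero locus. The zero scheme of $\Phi$ is then finite, and has length $\sT$ by Lemma \ref{euler}. Hence the zeros provided by (A) are all the zeros.

The condition that all zeros of $\Phi$ are simple and without base points is Zariski open, which proves (i). All real data near the one constructed have only real solutions. Such data are Zariski dense, since the stack of data is nonsingular and irreducible. Claim (ii) follows.
\end{proof}

\section{Rational chains}\label{chains}

\subsection{The chain}\label{thechain}
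Let $\Gamma_r$ be a real chain of copies of $\PP^1$,
$$B_0,\ R_1,\ B_1,\ \ldots,\ R_r,\ B_r\, ,$$
with degree 0 on the {\em vertices} $B_k$ and degree 1 on the {\em links} $R_k$. Choose a coordinate $z$ on $R_k$ in which $B_{k-1}$ and $B_k$ are attached at $0$ and $1$. A quasimap on $\Gamma_r$ is a sequence of vectors $y_0,\ldots,y_r\in V$, with
$$f|_{B_k}=y_k\, ,\qquad f|_{R_k}=(1-z)y_{k-1}+zy_k\, .$$
The vanishing of $F_\alpha(f)$ is expressed by
\begin{enumerate}
\item[$\bullet$] the {\em vertex equations} $F_\alpha(y_k)=0$,
\item[$\bullet$] the {\em link equations}: the coefficient of $z^p(1-z)^{d_\alpha-p}$ in $F_\alpha(f|_{R_k})$ vanishes, for $0<p<d_\alpha$.
\end{enumerate}

Any linear equation on $y_k$ is a condition of the form \eqref{cond} at a point of $B_k$. Suppose such conditions confine each $y_k$ to a subspace $U_k\subset V$, with
$$U_{k-1}\cap U_k=0\, .$$
Then {\em any} linear equation on the pair $(y_{k-1},y_k)\in U_{k-1}\oplus U_k$ is a condition of the form \eqref{cond} at the point $z=\frac12$ of $R_k$.

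\subsection{The product system}
For integers $\delta_1,\ldots,\delta_M\geq2$, consider the equations
\begin{equation}\label{prod}
\prod_{j=1}^{\delta_\mu}(v_\mu-j\,v_{\mu-1})=0\, ,\qquad 1\leq\mu\leq M\, ,
\end{equation}
for $[v_0,\ldots,v_M]\in\PP^M$. A solution is determined by the choice of one factor in each equation. At each solution, all the $v_\mu$ are nonzero and only the chosen factors vanish. Hence there are exactly $\prod_\mu\delta_\mu$ solutions, all real and simple.

\subsection{Proof of Theorem \ref{zero}}
Since $n+1\geq 3(2D-s+1)$, we can select distinct coordinates
$$x_{c,a}\, ,\qquad c\in\Z/3\, ,\quad s-D\leq a\leq D\, ,$$
of $V$. We call $c$ the {\em color}. Let $\xi_{c,a,j}=x_{c,a}-j\,x_{c,a-1}$. Fix a bijection $(\alpha,p)\mapsto a(\alpha,p)$ from the pairs with $0<p<d_\alpha$ to $\{s+1,\ldots,D\}$, and define
$$F_\alpha=\sum_{c\in\Z/3}\Bigg(\prod_{j=1}^{d_\alpha}\xi_{c,\alpha,j}
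+\sum_{p=1}^{d_\alpha-1}\ \prod_{j=1}^{p}\xi_{c,\,a(\alpha,p)-D,\,j}\prod_{j=p+1}^{d_\alpha}\xi_{c-1,\,a(\alpha,p),\,j}\Bigg)\, .$$

The domain is $\Gamma_e$, and $M=De+s$. For $v\in\C^{M+1}$, define $y_k$ by
$$x_{k,a}(y_k)=v_{kD+a}\, ,$$
with all other coordinates of $y_k$ equal to zero. Here $v_\mu=0$ unless $0\leq\mu\leq M$. We obtain an embedding of $\C^{M+1}$ in $V^{e+1}$ of codimension $N$. The image is cut out by setting coordinates of the $y_k$ to zero and by equating coordinates of $y_{k-1}$ with coordinates of $y_k$. By Section \ref{thechain}, the image is defined by $N$ real conditions of the form \eqref{cond}.

On $R_k$, the coordinates of color $k+1$ vanish. The only products in $F_\alpha$ which survive and involve two colors are therefore those with $c=k$. The vertex equation for $F_\alpha$ at $B_k$ is equation \eqref{prod} for $\mu=kD+\alpha$. The link equation for $(\alpha,p)$ on $R_k$ is equation \eqref{prod} for $\mu=(k-1)D+a(\alpha,p)$. In both cases, $\delta_\mu=d_\alpha$.

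Hence $\Phi$ has exactly $\prod_\alpha d_\alpha^{\,d_\alpha e+1}$ zeros, all real and simple. At each zero, consecutive vectors $y_{k-1}$ and $y_k$ are linearly independent, so there are no base points. Proposition \ref{crit} applies. \qed

\section{Products of sections on an elliptic curve}\label{ell}

\subsection{The determinant}
Let $E$ be a real elliptic curve, and let $J=\Pic^3(E)$. For an effective divisor $A$ of degree 2 and $L\in J$, the space $H^0(E,L(-A))$ has dimension 1. Let
$$S_A(L)\in H^0(E,L)$$
be a generator, chosen locally on $J$ (and real when $A$ is real). The divisor of $S_A(L)$ is $A$ plus the residual point $L-A$. The map $L\mapsto L-A$ is an isomorphism from $J$ to $E$. Hence, for a point $p\notin A$,
\begin{equation}\label{simple}
L\mapsto S_A(L)(p)\ \text{ vanishes only at } L=\cO(A+p),\text{ to first order.}
\end{equation}

Let $d\geq2$. For effective divisors $A_{ij}$ of degree 2, where $1\leq i\leq 3d$ and $1\leq j\leq d$, let
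$$\sigma_i(L)=\prod_{j=1}^d S_{A_{ij}}(L)\in H^0(E,L^d)\, .$$
Since $H^0(E,L^d)$ has dimension $3d$, the determinant
$$\Delta=\sigma_1\wedge\cdots\wedge\sigma_{3d}$$
is a section of a line bundle on $J$.

\subsection{Real zeros}
\begin{Proposition}\label{det}
There is a nonempty open subset of $E(\R)^{6d^2}$ of choices of the divisors $A_{ij}$ for which $\Delta$ has exactly $2d^2$ zeros, all real and simple.
\end{Proposition}

\begin{proof}
The property is open, so one example suffices. Let $p_t$, for $t\in\Z/2d$, and $q$ be general real points of $E$. Let $Z=\sum_tp_t$.

For the first $d$ rows, we take
$$A_{ij}=p_{2j}+p_{2j+2i-1}\, ,\qquad 1\leq i,j\leq d\, .$$
Since $\sum_jA_{ij}=Z$, the products $\sigma_1,\ldots,\sigma_d$ lie in the $d$-dimensional space $H^0(E,L^d(-Z))$. We claim they form a basis for {\em every} $L\in J$.

As a section of $L^d(-Z)$, the product $\sigma_i$ vanishes at the $d$ points $L-A_{ij}$. A change of $L$ translates all these points by the same amount, so linear independence does not depend upon $L$. Linear independence is also a Zariski open condition on the $p_t$. Specialize all the $p_t$ with $t$ odd, except for $p_1$, to the origin of $E$. Then $\sigma_i$ vanishes at the point $L-p_{2j}$ unless $i+j\equiv1$ modulo $d$, and is nonzero there in the latter case. The claim follows.

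We index the remaining $2d$ rows by $t\in\Z/2d$, write $\sigma'_t$ for their products, and take their divisors to be
$$A'_{tj}=p_{t+2j-1}+p_{t+2j}\quad(1\leq j<d)\, ,\qquad A'_{td}=p_{t-1}+q\, .$$
Then $\sum_jA'_{tj}=Z-p_t+q$, so $\sigma'_t$ vanishes at all the points of $Z$ other than $p_t$. By the exact sequence
$$0\to H^0(E,L^d(-Z))\to H^0(E,L^d)\to L^d|_Z\to0\, ,$$
the determinant $\Delta$ equals $\prod_t\sigma'_t(p_t)$ up to a nowhere vanishing factor. By \eqref{simple}, the divisor of $\Delta$ is the sum of the $2d^2$ real points
$$\cO(A'_{tj}+p_t)\in J\, .$$

Since the points $p_t$ and $q$ are general, we need only check that the sets $A'_{tj}+p_t$ are distinct. For $j=d$, the set $\{p_{t-1},p_t,q\}$ determines $t$. For $j<d$, consider the indices $\{t,\,t+2j-1,\,t+2j\}$. The index $t+2j-1$ is singled out by parity. It determines $t+2j$, and the remaining index is $t$.
\end{proof}

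\section{The special datum}\label{special}

\subsection{The domain}
We now assume the hypotheses of Theorem \ref{main}. Let $r=e-3g$. Since $e\geq4g-1$, the chain $\Gamma_r$ has at least $g$ vertices. Select $g$ of them, and attach a real elliptic curve $E_k$ of degree 3 to each selected vertex $B_k$. The points of attachment $w_k\in E_k(\R)$ will be chosen in Section \ref{tailcond}. Let $C_0$ be the resulting curve.

A section of $L^d$ on $C_0$ is freely specified by its restrictions to the tails, its values on the vertices without tails, and its $d-1$ middle coefficients on each link. So the equations $F_\alpha(f)=0$ consist of the link equations, the vertex equations at the vertices without tails, and the {\em tail equations} $F_\alpha(f|_{E_k})=0$.

\subsection{The target}
For each $\alpha$ and each color $c\in\Z/3$, choose squarefree monomials
$$P_{\alpha,c,i}\quad(1\leq i\leq3d_\alpha)\, ,\qquad Q_{\alpha,c,p}\quad(0<p<d_\alpha)$$
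of degree $d_\alpha$ in the coordinates of $V$. We require that no coordinate occurs in two of the monomials, which is possible since
$$n+1\geq\sum_\alpha3(4d_\alpha-1)d_\alpha\, .$$
Order the variables in each monomial. For a small real number $\epsilon>0$, let
\begin{equation}\label{forms}
F_\alpha=\sum_{c\in\Z/3}\Bigg(\sum_{i=1}^{3d_\alpha}\epsilon^{i}P_{\alpha,c,i}+\epsilon^{3d_\alpha+2}\sum_{p=1}^{d_\alpha-1}Q_{\alpha,c,p}\Bigg)\, .
\end{equation}

\subsection{Conditions on the chain}\label{chaincond}
The following coordinates are {\em active} at the vertex $B_k$:
\begin{enumerate}
\item[$\bullet$] the variables of all the $P_{\alpha,k,i}$ if $B_k$ has a tail, and the variables of the $P_{\alpha,k,1}$ otherwise,
\item[$\bullet$] the first $p$ variables of each $Q_{\alpha,k,p}$, if $k>0$,
\item[$\bullet$] the last $d_\alpha-p$ variables of each $Q_{\alpha,k+1,p}$, if $k<r$.
\end{enumerate}
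Let $U_k\subset V$ be the subspace on which the inactive coordinates vanish. Then $U_{k-1}\cap U_k=0$. Our first conditions are
\begin{equation}\label{c1}
y_k\in U_k\, ,\qquad 0\leq k\leq r\, .
\end{equation}

Assume \eqref{c1}. On the link $R_k$, the monomials $Q$ of colors $k\pm1$ vanish, and the monomials $P$ restrict to multiples of $z^{d_\alpha}$ or $(1-z)^{d_\alpha}$. The link equation for $(\alpha,p)$ is therefore the vanishing of $Q_{\alpha,k,p}$, with the first $p$ variables evaluated on $y_k$ and the others on $y_{k-1}$. At a vertex without a tail, the vertex equations are $P_{\alpha,k,1}(y_k)=0$.

The {\em model system} consists of these equations together with
$$P_{\alpha,k,i}(y_k)=0\, ,\qquad1\leq\alpha\leq s\, ,\quad1\leq i\leq3d_\alpha\, ,$$
at each vertex with a tail. For each $\alpha$, the number of equations is
$$r(d_\alpha-1)+(r+1-g)+3d_\alpha g=d_\alpha e+1-g\, .$$
We number the equations by $\mu=1,\ldots,M$ in the order $B_0,R_1,B_1,\ldots$ of the components to which they belong. Equation $\mu$ is a product
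$$\xi_{\mu,1}\cdots\xi_{\mu,\delta_\mu}=0\, ,$$
and the factors $\xi_{\mu,j}$, over all $\mu$ and $j$, are exactly the coordinates of $U=\bigoplus_kU_k$.

Our second conditions require $(y_k)\in U$ to lie in the subspace
\begin{equation}\label{c2}
\xi_{\mu,j}=v_\mu-j\,v_{\mu-1}\, ,\qquad v\in\C^{M+1}\, .
\end{equation}
The first two factors of equation $\mu$ determine $v_{\mu-1}$ and $v_\mu$. So the subspace has dimension $M+1$, and is defined by $\delta_\mu-2$ linear relations among the factors of each equation and one linear relation between the factors of each pair of consecutive equations. Every such relation involves one vertex or two adjacent vertices. By Section \ref{thechain}, each is a real condition of the form \eqref{cond}. Under \eqref{c2}, the model system becomes \eqref{prod}.

\subsection{Modified systems}
Let $\lambda_k$ be a general real linear form on $V$ for each vertex $B_k$ with a tail. In particular, all the coefficients of $\lambda_k$ are nonzero. A {\em modified system} is obtained from the model system by performing one of the following operations at each vertex $B_k$ with a tail:
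\begin{enumerate}
\item[(a)] make no change,
\item[(b)] delete one factor from one of the equations of $B_k$,
\item[(c)] replace one of the equations of $B_k$ by $\lambda_k(y_k)=0$.
\end{enumerate}

\begin{Lemma}\label{modified}
The solutions in $\PP^M$ of each modified system are real and simple, and their number is the product of the degrees of the equations. At every solution:
\begin{enumerate}
\item[$\bullet$] at most one factor of each equation of the model system vanishes,
\item[$\bullet$] no factor of a replaced equation vanishes,
\item[$\bullet$] $\lambda_k(y_k)\neq0$ at the vertices of types (a) and (b).
\end{enumerate}
\end{Lemma}

\begin{proof}
Choose one factor in each equation which has not been replaced. For such $\mu$, we obtain $v_\mu=jv_{\mu-1}$ with $1\leq j\leq\delta_\mu$.

The coordinates of $y_k$ are factors of equations of $R_k$, $B_k$, and $R_{k+1}$. These equations are consecutive, and at most one of them is replaced. If none is, then $y_k=v_\mu a$, where $\mu$ is an equation of $B_k$ and $a$ is a nonzero real vector. If equation $\mu$ is replaced, then
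$$y_k=v_{\mu-1}a+v_\mu b\, ,$$
where $a$ and $b$ are real, and are linearly independent since $y_k$ determines $v_{\mu-1}$ and $v_\mu$. The vectors $a$ and $b$ depend only upon the finitely many choices made.

Since $\lambda_k$ is general, $\lambda_k(a)\neq0$ in the first case. In the second case, $\lambda_k(y_k)=0$ is equivalent to $v_\mu=\rho\,v_{\mu-1}$ for a real number $\rho\notin\{0,1,\ldots,\delta_\mu\}$. Each choice of factors thus gives a unique solution, at which all the $v_\mu$ are nonzero and no other factor vanishes.
\end{proof}

\subsection{Conditions on the tails}\label{tailcond}
Fix a tail $E=E_k$. We drop the indices $k$ from $w_k$, $y_k$, $\lambda_k$, and $P_{\alpha,k,i}$.

To every coordinate $x$ of $V$, assign a divisor $A_x$ consisting of two real points of $E$. For each $\alpha$, the divisors of the $3d_\alpha^2$ variables of the monomials $P_{\alpha,i}$ are chosen by Proposition \ref{det}, with the row $i$ assigned to $P_{\alpha,i}$. Let $\sigma_{\alpha,i}$ and $\Delta_\alpha$ be the associated products and determinant. Let
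$$L_x=\cO(A_x+w)\in J\, .$$
We may assume:
\begin{enumerate}
\item[$\bullet$] the divisors $A_x$ are pairwise disjoint and pairwise not linearly equivalent,
\item[$\bullet$] the determinants $\Delta_\alpha$ pairwise have no common zero,
\item[$\bullet$] $w$ lies in no $A_x$, and $\Delta_\alpha(L_x)\neq0$ for all $\alpha$ and $x$.
\end{enumerate}
The first property holds for general choices. The second is obtained by a small translation of the divisors belonging to each $\alpha$, and the third by a general choice of $w\in E(\R)$. The line bundles $L_x$ and the zeros of the $\Delta_\alpha$ are then distinct real points of $J$, which we call {\em special}.

Let $z$ be a real local coordinate on $E$ centered at $w$. The conditions on the tail are
\begin{eqnarray}
&&x(f)\ \text{ vanishes on }A_x\, ,\ \text{ for every coordinate }x\, ,\label{c3}\\
&&\lambda(f)\ \text{ vanishes at the point }z=\epsilon\, .\label{c4}
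\end{eqnarray}
The total number of conditions \eqref{c1}--\eqref{c4} on $C_0$ is
$$(n+1)(r+1)-(M+1)+g(2n+3)=N\, .$$
We have constructed a real datum on $C_0$ for each small $\epsilon>0$.

\section{Proof of Theorem \ref{main}}\label{proof}

\subsection{Local equations}
We will verify the hypotheses of Proposition \ref{crit}. The linear conditions \eqref{c1} and \eqref{c2} express the restriction of $f$ to the chain in terms of $v\in\C^{M+1}$. On a tail with line bundle $L\in J$, the conditions \eqref{c3} are independent and give
$$x(f|_E)=u_xS_x\, ,\qquad S_x=S_{A_x}(L)\, ,\quad u_x\in\C\, .$$
Trivialize the Poincar\'e bundle of $E$ along $w$, and extend the trivialization locally. Let $y_x$ and $\lambda_x$ be the coordinates of $y$ and the coefficients of $\lambda$. The remaining equations which involve the tail are
\begin{eqnarray}
y_x&=&u_xS_x(0)\quad\text{for all }x\, ,\label{glue}\\
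F_\alpha\big((u_xS_x)_x\big)&=&0\quad\text{in }H^0(E,L^{d_\alpha})\, ,\label{tail}\\
\sum_x\lambda_xu_xS_x(\epsilon)&=&0\, .\label{extra}
\end{eqnarray}
Different tails interact only through $v$. For $L\neq L_x$, we may normalize $S_x(0)=1$ by \eqref{simple}. Equation \eqref{glue} then eliminates $u_x=y_x$.

We study the limit $\epsilon\to0$ of the equations near each special point of $J$.

\subsection{The line bundles $L_x$}\label{first}
Fix a coordinate $x$. Near $L_x$, we eliminate $u_{x'}=y_{x'}$ for all $x'\neq x$. By \eqref{simple}, $\tau=S_x(0)$ is a local coordinate on $J$. The divisor of $S_x$ at $L_x$ is $A_x+w$, so
$$S_x(z)=\tau+z\,\eta(z,\tau)\, ,\qquad\eta_0=\eta(0,0)\neq0\, .$$
We make the substitution
$$\tau=\epsilon\,\tau'\, ,\qquad u_x=u'/\epsilon\, .$$
Equations \eqref{glue} and \eqref{extra} become
\begin{equation}\label{lim1}
y_x=u'\tau'\, ,\qquad\lambda(y)+\eta_0\lambda_xu'+O(\epsilon)=0\, .
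\end{equation}
Here and below, the error terms are real analytic in $\epsilon$ and the unknowns.

Consider \eqref{tail}. All the inactive coordinates, except possibly $x$, vanish on $E$. The monomials $P$ of the other two colors have at least two inactive variables, so they vanish on $E$. The monomials $Q$ contribute $O(\epsilon^{3d_\alpha+1})$ to \eqref{forms}. Since $\Delta_\alpha(L_x)\neq0$, we can expand \eqref{tail} in the basis $\sigma_{\alpha,i}$:
$$\epsilon^iP_{\alpha,i}(u)+O(\epsilon^{3d_\alpha+1})=0\, ,\qquad1\leq i\leq3d_\alpha\, .$$
If $x$ does not occur in $P_{\alpha,i}$, we divide by $\epsilon^i$. Otherwise, we divide by $\epsilon^{i-1}u'$. On the locus $u'\neq0$, the equations take the respective forms
$$P_{\alpha,i}(y)+O(\epsilon)=0\, ,\qquad(P_{\alpha,i}/x)(y)+O(\epsilon)=0\, .$$

In the limit, we obtain operation (b) if $x$ occurs in some $P_{\alpha,i}$, and operation (a) otherwise. When $\lambda(y)\neq0$, the limit of \eqref{lim1} determines $u'\neq0$ and then $\tau'$ uniquely, with invertible Jacobian in $(u',\tau')$.

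\subsection{The zeros of $\Delta_\alpha$}\label{second}
Let $L_*$ be a zero of $\Delta_\alpha$. Near $L_*$, we eliminate $u_x=y_x$ for all $x$. Every inactive coordinate vanishes on $E$, so the monomials $Q$ and the monomials $P$ of the other colors vanish. For $\beta\neq\alpha$, equation \eqref{tail} is equivalent to the equations $P_{\beta,i}(y)=0$. For $\alpha$, we have
\begin{equation}\label{dep}
\sum_{i=1}^{3d_\alpha}\epsilon^iP_{\alpha,i}(y)\,\sigma_{\alpha,i}=0\, .
\end{equation}

Since the zero is simple, the sections $\sigma_{\alpha,i}(L_*)$ satisfy exactly one linear relation. Let $m$ be the largest index which occurs in the relation. Complete the $\sigma_{\alpha,i}$ with $i\neq m$ to a local basis by a real section $\nu$, and write
$$\sigma_{\alpha,m}=\sum_{i\neq m}\kappa_i\,\sigma_{\alpha,i}+\tau\,\nu\, .$$
The coefficient $\tau$ vanishes to first order at $L_*$, and $\kappa_i(L_*)=0$ for $i>m$. On the locus $P_{\alpha,m}(y)\neq0$, equation \eqref{dep} is equivalent to
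\begin{eqnarray*}
\tau&=&0\, ,\\
P_{\alpha,i}(y)+\epsilon^{m-i}\kappa_i(L_*)P_{\alpha,m}(y)&=&0\qquad(i<m)\, ,\\
P_{\alpha,i}(y)&=&0\qquad(i>m)\, .
\end{eqnarray*}
Equation \eqref{extra} is $\lambda(y)+O(\epsilon)=0$. In the limit, we obtain $\tau=0$ together with operation (c), applied to the equation $P_{\alpha,m}(y)=0$.

\subsection{The count}
Choose a special point for each of the $g$ tails. By Sections \ref{first} and \ref{second}, the limiting equations consist of a modified system for $v$ and of equations which determine the variables of the tails from $v$. By Lemma \ref{modified}, each solution of the modified system satisfies the required inequalities $\lambda(y)\neq0$ and $P_{\alpha,m}(y)\neq0$. Each therefore extends to a real solution of the limiting equations, with block triangular invertible Jacobian.

By the implicit function theorem, we obtain simple real zeros of $\Phi$ for all small $\epsilon>0$. The zeros are distinct, since they differ in the limit of either $[v]$ or the line bundle.

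The model system has $\prod_\alpha d_\alpha^{\,d_\alpha e+1-g}$ solutions. The choice of a special point at a tail multiplies the number by a factor:
\begin{center}
\begin{tabular}{l|c|c}
special point & number of such points & factor\\ \hline
$L_x$, with $x$ in no $P_{\alpha,i}$ & $n+1-\sum_\alpha3d_\alpha^2$ & $1$\\
$L_x$, with $x$ in some $P_{\alpha,i}$ & $3d_\alpha^2$ for each $\alpha$ & $1-1/d_\alpha$\\
zero of $\Delta_\alpha$ & $2d_\alpha^2$ for each $\alpha$ & $1/d_\alpha$
\end{tabular}
\end{center}
The sum of the factors over all the special points of a tail is
$$(n+1-3D)+2D=n+1-D\, .$$
We have found exactly $\sT$ simple real zeros.

\subsection{Base points}
By Lemma \ref{modified}, every equation of the model system has a nonzero factor at each of our zeros. Hence all the $y_k$ are nonzero. Since $U_{k-1}\cap U_k=0$, there are no base points on the chain.

On a tail, at least three coordinates $x(f)$ are nonzero for the same reason. The divisor of $x(f)$ is $A_x$ plus the point $L-A_x$. A base point lies in at most one of the $A_x$, so must equal $L-A_x$ for two different coordinates $x$. The latter is impossible, since the divisors $A_x$ are pairwise not linearly equivalent. Property (A) of Proposition \ref{crit} is established.

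\subsection{The dimension bound}
Fix a small $\epsilon>0$. Let $Y\subset\bQ$ be defined by all the equations except the $g$ conditions \eqref{c4}. Let $L\in\Pic$ be special on exactly $j$ tails. Such $L$ form a locus of dimension $g-j$. The fiber $Y_L$ is a closed subset of a projective space. For each of the $j$ tails, we intersect $Y_L$ with the locus defined by one homogeneous equation:
\begin{enumerate}
\item[$\bullet$] $u_x=0$, if the special point is $L_x$,
\item[$\bullet$] $P_{\alpha,m}(y)=0$, if the special point is a zero of $\Delta_\alpha$, with $m$ as in Section \ref{second}.
\end{enumerate}
On the intersection, $u_x=y_x$ for every coordinate $x$ and every tail, so $f$ is determined by $v$. The tail equations take the form \eqref{dep}, and imply the vanishing of all the $P_{\alpha,i}(y)$. Hence $v$ satisfies the model system, and the intersection is finite. We conclude $\dim Y_L\leq j$, and therefore
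$$\dim Y\leq g\, .$$
Property (B) is established. Parts (i) and (ii) of Theorem \ref{main} follow from Proposition \ref{crit}.

\subsection{The real locus of the domain}
The real elliptic curves $E_k$ were arbitrary. Suppose $b$ of them have two real components and the others have one. In a real smoothing of $C_0$, the tree of circles through the nodes becomes a single circle, and the $b$ remaining circles persist. So $C(\R)$ has $b+1$ components, where $0\leq b\leq g$ is arbitrary. The proof of Theorem \ref{main} is complete. \qed

\end{document}
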